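\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}_q}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}

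\title{Non-smooth principal bundles, ad\`eles and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Over a global function field, we characterize by a condition on the Lie algebra the affine group schemes whose torsors have closed adelic image, after any finite extension and inner twist. For these groups, Selmer sets of proper varieties are finite and descent sets are closed. In contrast, the rational points of any quasi-projective variety form the descent set of one torsor under a non-smooth solvable group.

\medskip

\noindent{\bf R\'esum\'e.} Sur un corps de fonctions global, nous caract\'erisons les sch\'emas en groupes affines dont les torseurs ont une image ad\'elique ferm\'ee, apr\`es toute extension finie et toute torsion int\'erieure, et nous en tirons les cons\'equences pour l'obstruction de descente.

\section{Introduction}

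Let $K$ be a global field with ring of ad\`eles $\A$, let $G$ be an algebraic $K$-group, and let $f:X\to Y$ be a $G$-torsor. Write $I$ for the image of $X(\A)$ in $Y(\A)$. Gille and Moret-Bailly \cite[4.3.3]{GMB} ask which conditions on $G$ make $I$ locally closed, closed or open, and whether $X(\A)\to I$ is a principal fibration. Their results give a closed image and a principal fibration in characteristic zero, and for smooth affine groups in any characteristic. They also give a non-smooth example where both properties fail.

Over a completion $K_v$ much more is known. By Gabber, Gille and Moret-Bailly \cite{GGMB}, the image is always locally closed, the induced map is always a principal fibration, and the image is closed under Gabber's condition $(*)$, recalled in \S\ref{ss:conv}. The adelic problem requires, in addition, control of $\rH^1(O_v,G)\to\rH^1(K_v,G)$ at almost all places. The theorem of Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS} on generically trivial torsors assumes $(*)$ too, but it concerns $K$-algebras, and $O_v$ is not one.

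We treat arbitrary affine groups over a global field of characteristic $p>0$. Let $k$ be an algebraic closure of $K$. Call $G$ \emph{torically smooth} if the tori of $G_k$ act trivially on $\Lie(G_k)/\Lie(G_{k,\red})$. Smooth, finite, unipotent and commutative groups are torically smooth, while $\alpha_p\rtimes\Gm$ is not. The main result is the following (Theorems \ref{th:selmer} and \ref{th:main}).

\begin{mainthm}
Let $G$ be an affine algebraic $K$-group. If $G$ is torically smooth, then for every $G$-torsor $f:X\to Y$ of $K$-varieties:
\begin{itemize}
\item[\rm(a)] $I$ is closed and $X(\A)\to I$ is a trivial principal fibration;
\item[\rm(b)] the descent set $Y(\A)^f$ is closed;
\item[\rm(c)] the Selmer set of $f$ is finite if $Y$ is proper.
\end{itemize}
If $G$ is not torically smooth then, over some finite extension of $K$, there is a $G$-torsor whose descent set is not closed, and there is a torsor under an inner form of $G$ for which $I$ is not locally closed and $X(\A)\to I$ is not open.
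\end{mainthm}

For smooth groups, (c) is known \cite[\S8.4]{Po2} and rests on Conrad's finiteness theorem \cite{Co1}, which we use. For non-smooth groups $\rH^1(K_v,G)$ is usually not discrete, and an additional argument is needed.

Outside the torically smooth class, descent behaves very differently. Every quasi-projective variety $Y$ carries a torsor $f$ under a group $\alpha_p^N\rtimes\Gm$ with
$$Y(\A)^f=Y(K)$$
(Theorem \ref{th:only}). Hence descent under all affine group schemes is the only obstruction to the Hasse principle for these varieties. The analogous statement over number fields is false \cite{Po1,De,Sk}.

For one group over the given field, without twisting, we prove three further results. Property (a) holds as soon as a maximal torus of $G_k$ is defined over $K$ (Theorem \ref{th:torus}); this is weaker than $(*)$. If $G^0_{k,\red}$ is reductive, (a) is equivalent to a Hilbert--Mumford condition and can be tested at a single place (Corollary \ref{cor:HM}). For the remaining groups we have no structural criterion, and \S\ref{s:solv} explains the difficulty. For solvable groups, $I$ can fail to be locally closed although all the local images are closed, and the question encodes the solubility of an arbitrary system of equations and inequations in the rings $O_v$.

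The sections are arranged as follows. After the reminders of \S\ref{s:rem}, we show in \S\ref{s:pp} that almost properness, the sufficient condition used in \cite{GMB}, is also necessary. Section \ref{s:weil} introduces the main tool, Weil restriction from $K$ to $K^{q}$ for large powers $q$ of $p$. It turns the adelic question into one about Zariski closed orbits. The main theorem is proved in \S\ref{s:ts}. The reductive and solvable cases occupy \S\ref{s:red} and \S\ref{s:solv}, and an appendix contains a uniform approximation statement.

\section{Adelic reminders}\label{s:rem}

\subsection{Conventions}\label{ss:conv}

From now on $K$ is a global field of characteristic $p>0$, with separable and algebraic closures $K^s\subset k$. The letter $q$ denotes a power of $p$. We fix $t\in K\smallsetminus K^p$. The elements $1,t,\dots,t^{q-1}$ form a basis of $K$ over $K^q$, of $K_v$ over $K_v^q$ and, for almost all $v$, of $O_v$ over $O_v^q$. In particular $K_v/K$ is separable.

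A \emph{variety} is a separated scheme of finite type over a field. A $K$-variety with a point in a separable extension of $K$, for instance in $K_v$, has a point in $K^s$. We tacitly choose models over rings of $S$-integers, so that $Y(O_v)$ makes sense for almost all $v$. Sets of points carry the topologies of \cite{Co2,GMB}.

A \emph{$K$-group} is an affine $K$-group scheme of finite type. Cohomology is fppf cohomology, and an \emph{inner form} of $G$ is a twist ${}_\xi G$ by a class $\xi\in\rH^1(K,G)$. We write $G^\natural$ for the largest smooth subgroup of $G$. It satisfies $G^\natural(F)=G(F)$ for every separable extension $F/K$ \cite[C.4.1]{CGP}. Condition $(*)$ says that every torus of $G_k$ is contained in $(G^\natural)_k$. As in \cite{GMB}, $\NT(G)$ means that $\rH^1(O_v,G)\to\rH^1(K_v,G)$ has trivial kernel for almost all $v$.

\subsection{Bounded families}\label{ss:bounded}

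Let $Y$ be a $K$-variety. A family $C=(C_v)$ of compact subsets $C_v\subset Y(K_v)$ is \emph{bounded} if $C_v\subset Y(O_v)$ for almost all $v$. The product $\prod_v C_v$ is then compact, and every compact subset of the locally compact space $Y(\A)$ lies in such a product. Boundedness is preserved by direct images under morphisms, by inverse images under proper morphisms, by finite extensions of the base field, and by the identifications of points given by Weil restriction \cite[\S4]{Co2}.

\subsection{Torsors and homogeneous spaces}\label{ss:hom}

Given a $K$-group $G$, we choose an embedding $G\subset H=\GL_n$ and put $Q=H/G$. This is a smooth quasi-projective variety with a base point $e$. By Hilbert's Theorem 90, every $G$-torsor is Zariski locally a pull-back of $H\to Q$, and
$$\rH^1(R,G)=H(R)\backslash Q(R)$$
when $R$ is a field containing $K$, or $R=O_v$ for almost all $v$. The inner form attached to $y\in Q(K)$ is the stabilizer of $y$.

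Let $f:X\to Y$ be a $G$-torsor of $K$-varieties. Its \emph{descent set} $Y(\A)^f$ consists of the points $(y_v)\in Y(\A)$ such that the family of classes $[X_{y_v}]\in \rH^1(K_v,G)$ comes from $\rH^1(K,G)$. It contains $Y(K)$. For $\xi\in\rH^1(K,G)$, let $f^\xi:X^\xi\to Y$ be the twisted torsor under ${}_\xi G$. Then $f^\xi(X^\xi(K_v))$ is the set of $y\in Y(K_v)$ with $[X_y]=\xi_v$. The \emph{Selmer set} of $f$ is the set of $\xi$ such that $X^\xi(K_v)\neq\emptyset$ for all $v$.

For a bounded family $C$ in $Q$ we put
$$\Sigma(C)=\{y\in Q(K)\mid y\in H(K_v)\,C_v\text{ for all }v\}.$$

\subsection{The smooth case}

The following facts are known; we recall the argument.

\begin{prop}\label{pr:smooth}
Suppose that $G$ is smooth.
\begin{itemize}
\item[\rm(1)] The orbits of $H(K_v)$ in $Q(K_v)$ are open and closed, and $\NT(G)$ holds.
\item[\rm(2)] For every bounded family $C$ in $Q$, the set $H(K)\backslash\Sigma(C)$ is finite.
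\end{itemize}
\end{prop}

\begin{proof}
The orbit maps are smooth, so all orbits are open, hence closed. Put $\pi=G/G^0$. Choose a finite set $S$ of places outside which $C_v\subset Q(O_v)$, the model of $\pi$ is finite \'etale, and that of $G^0$ is smooth with connected fibres. For $v\notin S$ both maps
\begin{equation}\label{eq:lang}
\rH^1(O_v,G)\to\rH^1(O_v,\pi)\to\rH^1(K_v,\pi)
\end{equation}
are injective. For the first, apply Lang's theorem and Hensel's lemma to the twisted forms of $G^0$. For the second, use the finiteness of $\pi$. This proves (1).

The classes coming from $\Sigma(C)$ have finitely many localizations at each $v\in S$, since $C_v$ is compact. The associated $\pi$-torsors thus have bounded degree and bounded discriminant, so they are finite in number. By \eqref{eq:lang}, our classes have finite image in $\prod_v\rH^1(K_v,G)$. Finally, $\rH^1(K,G)\to\prod_v\rH^1(K_v,G)$ has finite fibres \cite[Th.~1.3.3]{Co1}.
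\end{proof}

\section{The ``almost proper'' property for torsors}\label{s:pp}

In the next statement $G$ may be any separated $\A$-group scheme of finite presentation. Let $f:X\to Y$ be a $G$-torsor of separated $\A$-schemes of finite presentation. Put
$$I=f(X(\A)),\qquad I_v=f(X(K_v)),\qquad J_v=f(X(O_v)).$$
Recall that $f$ is \emph{almost proper} if $J_v=I_v\cap Y(O_v)$ for almost all $v$ \cite[D\'ef.~5.2]{GMB}.

\begin{prop}\label{pr:pp}
Suppose that $X(\A)\neq\emptyset$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $f$ is almost proper;
\item[\rm(ii)] $I$ is locally closed in $Y(\A)$;
\item[\rm(iii)] $X(\A)\to I$ is open;
\item[\rm(iv)] $X(\A)\to I$ is a trivial principal $G(\A)$-fibration.
\end{itemize}
Moreover, $I$ is closed if and only if these conditions hold and every $I_v$ is closed.
\end{prop}

\begin{proof}
By the main theorem of \cite{GGMB}, $I_v$ is locally closed and $X(K_v)\to I_v$ is a principal fibration. Assume (i). For every large finite set $S$ of places,
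\begin{equation}\label{eq:prod}
I\cap\Bigl(\prod_{v\in S}Y(K_v)\times\prod_{v\notin S}Y(O_v)\Bigr)=\prod_{v\in S}I_v\times\prod_{v\notin S}J_v .
\end{equation}
The sets $J_v$ are compact, so (ii) holds. As $I_v$ is ultraparacompact \cite[Prop.~7.4]{GMB}, local sections can be assembled into a continuous section $s_v:I_v\to X(K_v)$. For almost all $v$ the set $J_v$ is open and closed in $I_v$, and $X(O_v)$ is open in $X(K_v)$, so we can arrange that $s_v(J_v)\subset X(O_v)$. Then $\prod_v s_v$ is a continuous section over $I$. This gives (iv), which implies (iii).

Conversely, $I$ is a countable union of compact sets of the form
$$\prod_{v\in S}f(D_v)\times\prod_{v\notin S}J_v,$$
with $S$ finite and $D_v\subset X(K_v)$ compact and open. Under (iii) these sets are open in $I$. Under (ii) the space $I$ is locally compact, so Baire's theorem applies. In both cases one of these sets is a neighbourhood in $I$ of some point $y$. For almost all $v$, replacing $y_v$ by any element of $I_v\cap Y(O_v)$ gives a point of that neighbourhood. The element therefore lies in $J_v$, and (i) follows.

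If $I$ is closed, so is $I_v$, as one sees by fixing the other components. The converse under (i) follows from \eqref{eq:prod}.
\end{proof}

We return to a $K$-group $G$. We call it \emph{adelically closed} if $H(\A)\,e$ is closed in $Q(\A)$.

\begin{cor}\label{cor:versal}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is adelically closed;
\item[\rm(ii)] $\NT(G)$ holds and $H(K_v)\,e$ is closed in $Q(K_v)$ for all $v$;
\item[\rm(iii)] every $G$-torsor $X\to Y$ of separated $\A$-schemes of finite presentation is almost proper, the sets $I_v$ and $I$ are closed, and $X(\A)\to I$ is a trivial principal fibration.
\end{itemize}
\end{cor}

\begin{proof}
By \S\ref{ss:hom}, $\NT(G)$ says that $H\to Q$ is almost proper. So (i) and (ii) are equivalent by Proposition \ref{pr:pp}. Under (ii), every $G$-torsor is almost proper \cite[Prop.~6.1]{GMB}. Moreover $I_v$ is locally an inverse image of $H(K_v)e$, hence closed. Proposition \ref{pr:pp} now gives (iii), which contains (i).
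\end{proof}

\begin{lem}\label{le:limit}
Let a $K$-group $\Gamma$ act on a $K$-variety $Y$, and let $y\in Y(K)$. Let $\lambda:\Gm\to\Gamma$ be a $K$-homomorphism such that $y^0=\lim_{s\to0}\lambda(s)y$ exists and does not lie in $\Gamma(K^s)y$. Then no orbit $\Gamma(K_v)y$ is closed, and $\Gamma(\A)y$ is not locally closed. If $\Gamma=H$ and $Y=Q$, the descent set of $H\to Q$ is not closed.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer at $v$. The points $\lambda(\varpi^m)y$ tend to $y^0$. We have $y^0\notin\Gamma(K_v)y$, because the transporter has no $K^s$-point. Let $z_m$ (resp.\ $z$) be the adelic point equal to $\lambda(\varpi^m)y$ (resp.\ $y^0$) at $v$ and to $y$ elsewhere. Then $z=\lim z_m$ is in the closure of $\Gamma(\A)y$ but not in $\Gamma(\A)y$. A given neighbourhood of $y$ contains $z$ for almost every choice of $v$. So the orbit is not locally closed.

In the last case, the $z_m$ belong to the descent set. If $z$ did, one point of $Q(K)$ would be $H(K^s)$-conjugate to both $y$ and $y^0$.
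\end{proof}

\section{Weil restriction along Frobenius}\label{s:weil}

\subsection{Notation}\label{ss:jets}

For a quasi-projective $K$-variety $Y$, let $\R Y$ be its Weil restriction from $K$ to the global field $K^q$; see \cite[A.5]{CGP}. Then $\R Y(K^q)=Y(K)$ and $\R Y(K_v^q)=Y(K_v)$. Also $\R Y(k)=Y(\Lambda_q)$, where
$$\Lambda_q=K\otimes_{K^q}k=k[\eps]/(\eps^q),\qquad \eps=t\otimes1-1\otimes t .$$
There is a natural morphism $\rho:(\R Y)_K\to Y$, which on $k$-points is reduction modulo $\eps$. If we regard $y\in Y(K_v)$ as a point of $\R Y(K_v^q)\subset\R Y(K_v)$, then $\rho(y)=y$.

The inverse limit $k[[\eps]]$ of the $\Lambda_q$ is a $K$-algebra, in which $t$ maps to $t+\eps$. Since $K^{1/p}=K(t^{1/p})$ and $t+\eps$ is not a $p$-th power, the field $k((\eps))$ is \emph{separable} over $K$.

\subsection{Comparison with the largest smooth subgroup}\label{ss:comp}

In this subsection $H$ may be any smooth $K$-group containing $G$. Following \cite{Co1,GGMB}, we compare $Q=H/G$ with $W=H/G^\natural$. Let $e^\natural$ be the base point of $W$ and $j:W\to Q$ the projection. Since $W(K^s)=H(K^s)/G(K^s)$, Galois descent gives
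\begin{equation}\label{eq:j}
j(W(K))=Q(K)\cap H(K^s)\,e .
\end{equation}
Let $Z_q=\R H/\R G$ be the orbit of $e$ in $\R Q$. It is a locally closed $K^q$-subvariety.

\begin{prop}\label{pr:comp}
\begin{itemize}
\item[\rm(1)] For every $v$, the map $j:W(K_v)\to Q(K_v)$ is a topological embedding.
\item[\rm(2)] Suppose that $Z_q$ is closed in $\R Q$ for all large $q$. Then the inverse image under $j$ of a bounded family is bounded, and $G$ is adelically closed.
\end{itemize}
\end{prop}

\begin{proof}
By Greenberg's approximation theorem \cite{Gr}, for $q$ large every point of $G(\Lambda_q)$ is congruent modulo $\eps$ to a point of $G(k[[\eps]])$. By separability $G(k[[\eps]])=G^\natural(k[[\eps]])$. Hence
\begin{equation}\label{eq:green}
\rho\bigl(G(\Lambda_q)\bigr)=G^\natural(k)\qquad\text{for $q$ large},
\end{equation}
where the inclusion $\supset$ comes from the smoothness of $G^\natural$.

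Fix such a $q$. Let $G'\subset G$ be the schematic image of the homomorphism $\rho:(\R G)_K\to G$, and put $W'=H/G'$. By \eqref{eq:green}, $G'$ contains $G^\natural$ and has the same $k$-points. So the projection $u:W\to W'$ is finite and radicial. The homomorphism $\rho:(\R H)_K\to H$ induces a morphism
$$r:(Z_q)_K\to W'.$$
The morphism $\R H\to\R W$ is smooth and surjective, since $H\to W$ is and $\Lambda_q$ is local artinian with residue field $k$. Composing with it, we see that $\R j$ factors through $Z_q$ and that $r\circ(\R j)_K=u\circ\rho$. Consequently, for all $w\in W(K_v)$,
\begin{equation}\label{eq:retr}
j(w)\in Z_q(K_v^q)\qquad\text{and}\qquad r(j(w))=u(w).
\end{equation}
On $K_v$-points, $u$ is proper and injective, hence a topological embedding. Thus \eqref{eq:retr} gives (1).

Now assume $Z_q$ closed, and let $C$ be bounded in $Q$. By \S\ref{ss:bounded}, the sets $u^{-1}\bigl(r(C_v\cap Z_q(K_v^q))\bigr)$ form a bounded family in $W$. By \eqref{eq:retr} they contain the closed sets $j^{-1}(C_v)$. This proves the first part of (2).

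In particular, $j$ is a closed map on $K_v$-points, and $j^{-1}(Q(O_v))\subset W(O_v)$ for almost all $v$. Apply Proposition \ref{pr:smooth}\,(1) to $G^\natural$. (Its proof shows, for any smooth $H$, that the orbits in $W(K_v)$ are open and closed.) We find that $H(K_v)e=j(H(K_v)e^\natural)$ is closed. Moreover, for almost all $v$,
$$H(K_v)e\cap Q(O_v)=j\bigl(H(K_v)e^\natural\cap W(O_v)\bigr)=j\bigl(H(O_v)e^\natural\bigr)=H(O_v)e .$$
So $H(\A)e$ is closed by Proposition \ref{pr:pp}. This is the meaning of the last assertion, which we use only for $H=\GL_n$.
\end{proof}

\subsection{Closed orbits}\label{ss:phi}

Let again $H=\GL_n$. Fix $q$ and work over $k$. Put $\bH=(\R H)_k$ and $\bQ=(\R Q)_k$. Then $\bH(k)=\GL_n(\Lambda_q)$. Thus $\bH=U\rtimes H_k$, where $U=\ker\rho$ is smooth, connected and unipotent, and $H_k$ consists of the constant matrices.

Let $\Phi$ be the fibre of $\rho:\bQ\to Q_k$ over $e$. It is \emph{affine}, being closed in the Weil restriction of an affine neighbourhood of $e$. The smooth group $P=U\rtimes G_{k,\red}$ acts on it. The action morphism
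\begin{equation}\label{eq:ind}
H_k\times\Phi\to\bQ
\end{equation}
is a base change of $H_k\to Q_k$, so it is a $G_k$-torsor, and in particular open and surjective. Hence intersection with $\Phi$ is a bijection from the $\bH$-stable subsets of $\bQ(k)$ to the $P$-stable subsets of $\Phi(k)$, and closed subsets correspond to closed subsets. We write $\tilde e\in\Phi(k)$ for the point given by $e\in Q(K)=\R Q(K^q)$.

\begin{thm}\label{th:torus}
Suppose that $G$ contains a $K$-torus $T$ such that $T_k$ is a maximal torus of $G_k$. Then $Z_q$ is closed for every $q$, and $G$ is adelically closed.
\end{thm}

\begin{proof}
The smooth connected group $(\R T)_k\subset P$ fixes $\tilde e$ and maps onto $T_k$. It therefore contains a maximal torus $T'$ of $P$. We now use a classical argument \cite[2.13]{St}. Let $B=B_uT'$ be a Borel subgroup of $P$, with unipotent radical $B_u$. The orbit $B\tilde e=B_u\tilde e$ is closed, as is every orbit of a unipotent group on an affine variety. Since $P/B$ is proper, $P\tilde e$ is closed in $\Phi$. So $Z_q$ is closed, and Proposition \ref{pr:comp} applies.
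\end{proof}

By Grothendieck's theorem on maximal tori, applied to $G^\natural$, the hypothesis holds whenever $G$ satisfies $(*)$.

\begin{rem}
Assertion (iii) of Corollary \ref{cor:versal} also holds for a non-affine algebraic group $G$ containing such a torus. Indeed, there is an affine normal subgroup $G_1$ with $G/G_1$ proper \cite[Th.~2]{Bri}. It contains $T$, so it is adelically closed. Then $\NT(G)$ follows from \cite[Lemme 6.4]{GMB}. The image of $X(K_v)$ in $(X/G_1)(K_v)$ is closed, and the proper morphism of algebraic spaces $X/G_1\to Y$ is closed on $K_v$-points \cite[\S2]{Ce}. So each $I_v$ is closed, and Proposition \ref{pr:pp} applies.
\end{rem}

\section{The case of torically smooth groups}\label{s:ts}

\subsection{Definition and first properties}

\begin{defi}
A $K$-group $G$ is \emph{torically smooth} if every torus of $G_k$ acts trivially, by the adjoint action, on $\mathfrak n=\Lie(G_k)/\Lie(G_{k,\red})$.
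\end{defi}

It suffices to test one maximal torus. The condition depends only on $G_k$, so it is unchanged by twisting and by finite extension of $K$. It holds if $G_k$ has no non-trivial torus, and also if $G_{k,\red}$ is normal in $G_k$. The second case includes commutative groups and normal subgroups of smooth groups.

Let $\cD$ be the image of $\Lie(H)\otimes\mathscr O_Q$ in the tangent bundle of $Q$. By homogeneity it is a subbundle. Put $\nu=\mathrm T_eQ_k/\cD_e$.

\begin{lem}\label{le:nu}
We have $\dim\nu=\dim\mathfrak n$. A torus $T\subset G_k$ acts trivially on $\nu$ if and only if it acts trivially on $\mathfrak n$.
\end{lem}

\begin{proof}
The morphism $H_k/G_{k,\red}\to Q_k$ is a finite bijective $T$-equivariant morphism of smooth varieties. Its differential at the base point has kernel $\mathfrak n$ and cokernel $\nu$, so these have the same dimension. It induces a finite bijection between the fixed loci of $T$. These loci are smooth, and their tangent spaces are the subspaces of weight zero \cite[A.8.10]{CGP}. Hence $\mathfrak n^T$ and $\nu^T$ also have the same dimension.
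\end{proof}

We keep the notation of \S\ref{ss:phi}.

\begin{lem}\label{le:fixed}
Suppose $G$ torically smooth, and let $T\subset G_k$ be a torus. Then every $U$-orbit in $\Phi(k)$ contains a point fixed by $T$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_q$. The torus $T\otimes_k\Lambda\subset\GL_{n,\Lambda}$ acts on $Q_\Lambda=Q\otimes_K\Lambda$. Its fixed scheme $F$ is smooth over $\Lambda$, with closed fibre $(Q_k)^T$ \cite[A.8.10]{CGP}. By Lemma \ref{le:nu},
$$\mathrm T_eQ_k=\cD_e+(\mathrm T_eQ_k)^T .$$
So the action morphism $H_\Lambda\times_\Lambda F\to Q_\Lambda$ is smooth at the point $(1,e)$ of the closed fibre. A point of $\Phi(k)$ is a point of $Q(\Lambda)$ reducing to $e$. By smoothness it can be written $uz$, with $u\in H(\Lambda)$ reducing to $1$ and $z\in F(\Lambda)$ reducing to $e$. Then $u\in U(k)$, and $z\in\Phi(k)$ is fixed by $T$.
\end{proof}

\begin{cor}\label{cor:star}
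A torically smooth group satisfies $(*)$. In particular, Theorem \ref{th:torus} applies to it.
\end{cor}

\begin{proof}
Let $T\subset G_k$ be a torus, and take $q$ as in \eqref{eq:green}. By Lemma \ref{le:fixed}, some conjugate $uTu^{-1}$ with $u\in U(k)$ fixes $\tilde e$. Thus $uT(k)u^{-1}\subset G(\Lambda_q)$. Applying $\rho$, we get $T(k)\subset G^\natural(k)$.
\end{proof}

\subsection{Finiteness of Selmer sets}

\begin{lem}\label{le:inv}
Suppose $G$ torically smooth. Let $Z'\subsetneq Z$ be reduced closed $\bH$-stable subvarieties of $\bQ$. Then there is a non-zero $\bH$-invariant regular function on $Z$ which vanishes on $Z'$.
\end{lem}

\begin{proof}
Let $Z_0=(Z\cap\Phi)_\red$, and let $\mathfrak a\subset k[Z_0]$ be the ideal of functions vanishing on $Z'\cap\Phi$. It is a non-zero rational $P$-module, so $\mathfrak a^U\neq0$.

By Lemma \ref{le:fixed}, the tori of $G_k$ preserve each $U$-orbit in $Z_0$. They therefore act trivially on $\mathfrak a^U$. So $G^0_{k,\red}$ acts on $\mathfrak a^U$ through a unipotent quotient, and $\mathfrak a$ contains a non-zero $P^0$-invariant function. Consider the elementary symmetric functions of its translates under $P/P^0$. They are not all zero, since $Z_0$ is reduced. We obtain a non-zero $P$-invariant $\varphi\in\mathfrak a$.

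Lift $\varphi$ to a function $\tilde\varphi$ on the affine scheme $Z\cap\Phi$. The function $\tilde\varphi(gz)-\tilde\varphi(z)$ on $G_k\times(Z\cap\Phi)$ vanishes at all $k$-points, so it is nilpotent. Hence some power $\tilde\varphi^{p^m}$ is $G_k$-invariant. By descent along \eqref{eq:ind}, there is a regular function $\psi$ on $Z$ with $\psi(hz)=\varphi(z)^{p^m}$ for $h\in H(k)$ and $z\in Z_0(k)$. It is invariant under $H_k$ and under the normal subgroup $U$, and it has the required properties.
\end{proof}

The next proof uses the discreteness of the values of invariant functions at rational points, in the manner of Mostow and Tamagawa \cite{MT}.

\begin{prop}\label{pr:finite}
If $G$ is torically smooth, then $H(K)\backslash\Sigma(C)$ is finite for every bounded family $C$ in $Q$.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma(C)$.

\emph{Step 1: for each $q$, the subset $\Sigma$ of $\bQ(k)$ meets finitely many $\bH$-orbits.} Suppose not. Choose a reduced closed $\bH$-stable $Z\subset\bQ$ which is minimal among those for which $\Sigma\cap Z$ meets infinitely many orbits. It contains a closed orbit $Z'$, and $Z'\neq Z$. By Lemma \ref{le:inv} there is a non-constant invariant regular function $\psi$ on $Z$.

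Both $Z$ and $\psi$ are defined over a finite extension $F\subset k$ of $K^q$. Let $y\in\Sigma\cap Z$, and let $w$ be a place of $F$ above $v$. We can write $y=hc$ with $h\in\R H(K_v^q)$ and $c\in C_v$. Then $c\in Z(F_w)$ and $\psi(y)=\psi(c)$. So $\psi(y)\in F$ lies in
$$\prod_w\psi\bigl(C_v\cap Z(F_w)\bigr).$$
By \S\ref{ss:bounded} this is a compact set of ad\`eles of $F$, and it does not depend on $y$. Hence $\psi$ takes finitely many values on $\Sigma\cap Z$. One of its fibres then contradicts the minimality of $Z$.

\emph{Step 2: $\Sigma$ meets finitely many $H(K^s)$-orbits.} By Chevalley's theorem, $Q$ is an orbit in the projective space of a linear representation of $H$. For $y,y'\in Q(K)$, the condition $hy=y'$ is thus a system of polynomial equations over $K$ in the entries of $h$ and in $\det(h)^{-1}$. Its degree is bounded independently of $y$ and $y'$. By Proposition \ref{pr:unif}, there is one $q$ such that any two points of $Q(K)$ conjugate under $H(\Lambda_q)$ are conjugate under $H(K^s)$. Apply Step 1 with this $q$.

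\emph{Step 3.} It remains to treat $\Sigma\cap H(K^s)y$ for a fixed $y\in\Sigma$. The stabilizer of $y$ is torically smooth, so we may assume $y=e$. By \eqref{eq:j}, the points in question are of the form $j(w)$ with $w\in W(K)$. Since $j$ is equivariant, $w\in H(K_v)\,j^{-1}(C_v)$ for all $v$. The family $(j^{-1}(C_v))$ is bounded, by Corollary \ref{cor:star} and Proposition \ref{pr:comp}\,(2). Proposition \ref{pr:smooth}\,(2), applied to $G^\natural$, shows that these points $w$ form finitely many $H(K)$-orbits.
\end{proof}

\begin{thm}\label{th:selmer}
Let $G$ be a torically smooth $K$-group and $f:X\to Y$ a $G$-torsor of $K$-varieties.
\begin{itemize}
\item[\rm(1)] For every bounded family $C$ in $Y$, there are only finitely many classes $\xi\in\rH^1(K,G)$ such that $f^\xi(X^\xi(K_v))$ meets $C_v$ for all $v$. In particular, the Selmer set of $f$ is finite if $Y$ is proper.
\item[\rm(2)] We have $Y(\A)^f=\bigcup_\xi f^\xi(X^\xi(\A))$. This set is closed in $Y(\A)$, so it contains the closure of $Y(K)$.
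\end{itemize}
\end{thm}

\begin{proof}
(1) For almost all $v$, the classes $[X_y]$ with $y\in C_v$ are represented by points of $Q(O_v)$. For any other $v$, cover $C_v$ by finitely many compact sets, each contained in a Zariski open set over which $X$ is a pull-back of $H\to Q$. We see that the classes $[X_y]$ are represented by the points of a compact subset of $Q(K_v)$. This gives a bounded family in $Q$, and Proposition \ref{pr:finite} applies. If $Y$ is proper, take $C_v=Y(K_v)$.

(2) Each ${}_\xi G$ is adelically closed by Corollary \ref{cor:star}. So $f^\xi$ is almost proper, and an adelic point whose components all lie in the local images of $f^\xi$ belongs to $f^\xi(X^\xi(\A))$. This gives the equality. Each term of the union is closed, and the union is locally finite by (1).
\end{proof}

\subsection{The converse}

\begin{prop}\label{pr:conv}
Suppose that $G$ is not torically smooth. Then there are a finite extension $L/K$, a cocharacter $\lambda$ of $G_L$ and a point $y\in Q(L)$ such that $\lim_{s\to0}\lambda(s)y=e$ and $y\notin H(L^s)\,e$.
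\end{prop}

\begin{proof}
By Lemma \ref{le:nu}, some cocharacter $\lambda$ of $G_k$ has a positive weight on $\nu$. The points of $Q_k$ attracted to $e$ by $\lambda$ form a smooth locally closed subvariety. Its tangent space at $e$ is the part of positive weight of $\mathrm T_eQ_k$ \cite{BB}. It therefore contains a smooth curve $E$ through $e$ whose tangent line at $e$ is not in $\cD_e$. Shrinking $E$, we may assume that it is nowhere tangent to $\cD$ and that there is an \'etale morphism $x:E\to\Aa^1$.

Let $L_0/K$ be a finite extension over which $\lambda$, $E$ and $x$ are defined. Let $\Omega\subset k$ be the separable closure of $L_0^{1/p}$. This field is imperfect, so it has a non-zero derivation $\partial$, and $\partial$ vanishes on $L_0\subset\Omega^p$. For an $L_0$-variety $Y$ and a point $z\in Y(\Omega)$, applying $\partial$ to the coordinates of $z$ gives a tangent vector $\partial z$ at $z$. This construction is functorial in $Y$. Applying it to $H\to Q$, we get
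\begin{equation}\label{eq:der}
\partial y\in\cD_y\qquad\text{for all }y\in H(\Omega)\,e .
\end{equation}
The set $x(E(\Omega))$ is cofinite in $\Omega$, so there is $y\in E(\Omega)$ with $\partial(x(y))\neq0$. Then $\partial y$ is a non-zero tangent vector to $E$, and \eqref{eq:der} shows that $y\notin H(\Omega)e$. Take for $L\subset\Omega$ a finite extension of $L_0^{1/p}$ over which $y$ is defined.
\end{proof}

\begin{thm}\label{th:main}
Let $G$ be a $K$-group. Below, $L$ runs over the finite extensions of $K$, with ring of ad\`eles $\A_L$, and $G'$ runs over the inner forms of $G_L$. In {\rm(iii)--(v)}, $X\to Y$ runs over the $G'$-torsors of separated $\A_L$-schemes of finite presentation, and $I$ is the image of $X(\A_L)$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is torically smooth;
\item[\rm(ii)] every $G'$ satisfies $(*)$;
\item[\rm(iii)] $I$ is always closed and $X(\A_L)\to I$ is always a trivial principal fibration;
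\item[\rm(iv)] $I$ is always locally closed;
\item[\rm(v)] $X(\A_L)\to I$ is always open;
\item[\rm(vi)] every $G_L$-torsor of $L$-varieties has a closed descent set.
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{cor:star} shows that (i) implies (ii). Theorem \ref{th:torus} and Corollary \ref{cor:versal} show that (ii) implies (iii), and (iii) implies (iv) and (v). By Theorem \ref{th:selmer}, (i) implies (vi).

If (i) fails, take $L$ and $y$ as in Proposition \ref{pr:conv}, and let $G'$ be the stabilizer of $y$. By Lemma \ref{le:limit}, (vi) fails, and the $G'$-torsor $H_L\to Q_L$, $h\mapsto hy$, violates (iv). By Proposition \ref{pr:pp} it also violates (v).
\end{proof}

Condition $(*)$ alone is not preserved by inner twisting, as was observed in \cite{FG}. The question of openness is simpler.

\begin{prop}
The adelic image is open for every finite extension $L/K$ and every $G_L$-torsor if and only if $G$ is smooth and connected.
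\end{prop}

\begin{proof}
Sufficiency is Oesterl\'e's criterion \cite[Th.~5.7]{GMB}. Suppose that $G$ is not smooth. Then $\nu\neq0$, so there is a smooth curve $E$ through $e$, nowhere tangent to $\cD$, with an \'etale coordinate $x$, all defined over a finite extension $L_0$. Put $L=L_0^{1/p}$, and let $\partial$ be a non-zero derivation of a completion $L_w$. Its kernel $L_w^p$ has empty interior, so $e$ is a limit of points $y\in E(L_w)$ with $\partial(x(y))\neq0$. As in \eqref{eq:der}, these points are not in $H(L_w)e$. So the image is not open.

Suppose now that $G$ is smooth and disconnected, and choose $L$ so that $\pi=(G/G^0)_L$ is constant. For almost all $w$, Lang's theorem gives a point of $G$ outside $G^0$ over the residue field. Sending Frobenius to this point defines a $G$-torsor over the residue field, and this torsor lifts to $O_w$. The associated $\pi$-torsor is non-trivial, also over $L_w$. So $Q(O_w)\not\subset H(L_w)e$ for almost all $w$, and again the image is not open.
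\end{proof}

\section{The reductive case: a Hilbert--Mumford criterion}\label{s:red}

For a cocharacter $\lambda$ of a smooth $K$-group $\Gamma$, let $U_\lambda$ be the subgroup of elements $g$ with $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}=1$. For reductive groups over perfect fields, the analogue of the next lemma is due to Bate, Martin, R\"ohrle and Tange \cite{BMRT}.

\begin{lem}\label{le:unip}
Let a smooth $K$-group $\Gamma$ act on an affine $K$-variety $Y$. Let $y\in Y(K)$, and let $\lambda$ be a $K$-cocharacter such that $y^0=\lim_{s\to0}\lambda(s)y$ exists and lies in $\Gamma(K^s)y$. Then $y\in U_\lambda(K)\,y^0$.
\end{lem}

\begin{proof}
Let $G$ be the stabilizer of $y^0$, and apply \S\ref{ss:comp} to $G\subset\Gamma$. The cocharacter $\lambda$ factors through $G^\natural$. By \eqref{eq:j}, $y=j(w)$ for some $w\in W(K)$. By Proposition \ref{pr:comp}\,(1), $\lambda(s)w$ tends to $e^\natural$ when $s$ tends to $0$ in $K_v$. Embedding $W$ in a projective space, we see that $e^\natural$ is also the algebraic limit.

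The variety $W^+$ of points attracted to $e^\natural$ is smooth, and its tangent space at $e^\natural$ is the part of positive weight of $\Lie(\Gamma)/\Lie(G^\natural)$. So the orbit $U_\lambda e^\natural$ is open in $W^+$. Being stable under $\lambda$, it is all of $W^+$. The transporter from $e^\natural$ to $w$ in $U_\lambda$ is therefore a torsor under $U_\lambda\cap G^\natural$. This group is smooth and split unipotent \cite[2.1.8, 2.1.10]{CGP}, so the torsor has a $K$-point.
\end{proof}

Condition (iv) below is the cocharacter-closedness of \cite{BMRT,BHMR}. For orbits over local fields of characteristic zero, see \cite{Bre}.

\begin{thm}\label{th:HM}
Let a reductive $K$-group $\Gamma$ act on an affine $K$-variety $Y$, and let $y\in Y(K)$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Gamma(\A)y$ is closed in $Y(\A)$;
\item[\rm(ii)] $\Gamma(\A)y$ is locally closed in $Y(\A)$;
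\item[\rm(iii)] $\Gamma(K_v)y$ is closed in $Y(K_v)$ for one place $v$ (equivalently, for all $v$);
\item[\rm(iv)] for every $K$-cocharacter $\lambda$ of $\Gamma$ such that $\lim_{s\to0}\lambda(s)y$ exists, this limit lies in $\Gamma(K)y$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (i) implies (iii) for all $v$. By Lemmas \ref{le:limit} and \ref{le:unip}, each of (ii) and (iii) implies (iv). Assume (iv).

\emph{The case $\Gamma=\GL_n$.} Embed $Y$ as a closed stable subvariety of a representation $M$. Let $M=\bigoplus_\chi M_\chi$ be the weight decomposition under the diagonal torus $D$. Let $\varpi$ be an id\`ele equal to a uniformizer at one place and to $1$ elsewhere. By reduction theory \cite{Ha}, there is a compact set $\Omega\subset\Gamma(\A)$ such that
$$\Gamma(\A)=\Omega\cdot\{\mu(\varpi)\mid\mu\text{ a cocharacter of }D\}\cdot\Gamma(K).$$
Let $z$ be in the closure of $\Gamma(\A)y$. After translating $z$ by an element of $\Gamma(\A)$, we may write $z=\lim_i a_iy_i$, with $a_i=\mu_i(\varpi)$ and $y_i\in\Gamma(K)y$. Passing to a subsequence, we may assume that each of the sequences $n_i(\chi)=\langle\chi,\mu_i\rangle$ is constant, strictly increasing or strictly decreasing.

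The components $\varpi^{n_i(\chi)}y_{i,\chi}$ converge in $M_\chi(\A)$. In the decreasing case, the product formula forces $y_{i,\chi}=0$ for large $i$. In the constant case, $y_{i,\chi}$ is eventually constant, because $M_\chi(K)$ is discrete and closed. Discarding finitely many terms, we may assume that both statements hold for all $i$.

Put $\lambda=\mu_2-\mu_1$. In the three cases, $\langle\chi,\lambda\rangle$ is respectively zero, positive and negative. So $y^0=\lim_{s\to0}\lambda(s)y_i$ exists, is independent of $i$, and is fixed by every $a_1^{-1}a_i$. By (iv), $y^0\in\Gamma(K)y$. By Lemma \ref{le:unip}, $y_i\in U_\lambda(K)y^0$. Since $D$ normalizes $U_\lambda$, we get
$$a_1^{-1}a_iy_i\in U_\lambda(\A)\,y^0 .$$
The orbit $U_\lambda y^0$ is a closed subvariety of the affine variety $Y$. The orbit map is a torsor under a unipotent $K$-group, to which Theorem \ref{th:torus} applies with $T=1$. So $U_\lambda(\A)y^0$ is closed, and $z\in a_1U_\lambda(\A)y^0\subset\Gamma(\A)y$.

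\emph{The general case.} Embed $\Gamma$ in $H=\GL_n$. The variety $H/\Gamma$ is affine \cite{Ri}, hence so is $Y_1=H\times^\Gamma Y$. We identify $Y$ with the fibre of $Y_1$ over the base point $e$ of $H/\Gamma$. Since $\Gamma(\A)y=H(\A)y\cap Y(\A)$, it suffices to check (iv) for the action of $H$ on $Y_1$.

Let $\lambda$ be a $K$-cocharacter of $H$ for which $y$ has a limit $y^0$. Then $e$ has a limit $e^0$. The orbit $H(K_v)e$ is closed, since $\Gamma$ is smooth. So Lemmas \ref{le:limit} and \ref{le:unip} give $u\in U_\lambda(K)$ with $e=ue^0$. The cocharacter $u\lambda u^{-1}$ fixes $e$, so it factors through $\Gamma$. The limit of $y$ along it is $uy^0$. By (iv), $uy^0\in\Gamma(K)y$, whence $y^0\in H(K)y$.
\end{proof}

\begin{cor}\label{cor:HM}
Let $G$ be a $K$-group such that $G^0_{k,\red}$ is reductive. The following are equivalent:
\begin{itemize}
\item[\rm(i)] every $G$-torsor has closed adelic image;
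\item[\rm(ii)] every $G$-torsor has locally closed adelic image;
\item[\rm(iii)] for one place $v$, every $G$-torsor has closed image on $K_v$-points;
\item[\rm(iv)] every limit of $e\in Q(K)$ along a $K$-cocharacter of $H$ defines the trivial class in $\rH^1(K,G)$.
\end{itemize}
\end{cor}

\begin{proof}
The variety $H_k/G_{k,\red}$ is affine \cite{Ri}, and it maps onto $Q_k$ by a finite morphism. So $Q$ is affine. Apply Theorem \ref{th:HM} to $e\in Q(K)$, and use Corollary \ref{cor:versal}.
\end{proof}

\section{The solvable case: descent and examples}\label{s:solv}

\subsection{A construction}

We extend the example of \cite[7.1]{GGMB}. Let $B$ be a smooth connected split solvable group over $\mathbb F_p$, acting linearly on $M=\Ga^N$. For a vector or a matrix $x$, let $x^{(p)}$ be obtained by raising all entries to the $p$-th power. The group $\Gamma=M\rtimes B$ acts transitively on $M$ by
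$$(m,b)\cdot y=m^{(p)}+b^{(p)}y .$$
The stabilizer of $0$ is $G_0=\alpha_p^N\rtimes B$. As $\Gamma$ is split solvable, its torsors are Zariski locally trivial. So $\Gamma\to M$ can play the role of $H\to Q$ in \S\ref{ss:hom}.

Let $R$ be $K$, or $K_v$, or $O_v$ for almost all $v$. Each $y\in M(R)$ can be written uniquely as $\sum_{i=0}^{p-1}t^ix_i^{(p)}$ with $x_i\in M(R)$. The element $(m,b)$ sends $(x_0,\dots,x_{p-1})$ to $(m+bx_0,bx_1,\dots,bx_{p-1})$. Forgetting $x_0$, we obtain a bijection, natural in $R$,
\begin{equation}\label{eq:H1}
\rH^1(R,G_0)=B(R)\backslash M(R)^{\oplus(p-1)} .
\end{equation}

For $x\in M(K)$, let $G_x$ be the stabilizer of $tx^{(p)}$. It is an inner form of $G_0$, so it is connected and solvable. The same computation gives two facts.
\begin{itemize}
\item[(A)] All $G_x$-torsors have closed image on $K_v$-points if and only if $B(K_v)x$ is closed in $M(K_v)$.
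\item[(B)] For almost all $v$, the kernel of $\rH^1(O_v,G_x)\to\rH^1(K_v,G_x)$ is the set of $B(O_v)$-orbits in $B(K_v)x\cap M(O_v)$.
\end{itemize}

\subsection{Descent cuts out the rational points}

\begin{thm}\label{th:only}
Let $Y\subset\PP^{N-1}_K$ be a locally closed subvariety, and let $G_0=\alpha_p^N\rtimes\Gm$, with $\Gm$ acting by scalars. There is a $G_0$-torsor $f:X\to Y$ such that $Y(\A)^f=Y(K)$. Its Selmer set is in bijection with $Y(K)$.
\end{thm}

\begin{proof}
Take $B=\Gm$. Let $X$ be the scheme of pairs $(m,x)\in M\times(M\smallsetminus\{0\})$ such that $[x]\in Y$ and
$$m^{(p)}+t\,x^{(p)}=0 .$$
Put $f(m,x)=[x]$, and let $(\mu,b)\in G_0$ send $(m,x)$ to $(\mu+bm,bx)$. If a point of $Y$ with values in a $K$-algebra is represented by a vector $x$, the fibre of $f$ over it is $\{g\in\Gamma\mid g\cdot tx^{(p)}=0\}$. So $f$ is a $G_0$-torsor. Under \eqref{eq:H1}, the class of its fibre over $[x]$ is that of $(x,0,\dots,0)$.

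Let $(x_1,\dots,x_{p-1})$ represent a class in $\rH^1(K,G_0)$. Suppose that its image in $\rH^1(K_v,G_0)$ is the class of the fibre over $y_v\in Y(K_v)$. Then $x_i=0$ for $i\geq2$, the vector $x_1$ is non-zero, and $y_v=[x_1]$. In particular $[x_1]\in Y(K)$. Both assertions follow.
\end{proof}

\begin{rem}
Harari and Voloch \cite{HV} proved that descent under finite commutative group schemes of exponent $p$ is the only obstruction to the existence of integral points on affine varieties. Theorem \ref{th:only} applies the same idea, equivariantly, to the cone over $Y$. It gives no algorithm for finding $Y(K)$, since the Selmer set is as hard to compute as $Y(K)$ itself.

For $Y=\PP^1$ the Selmer set is infinite, and the descent set is a dense proper subset of $Y(\A)$. So both the finiteness and the closedness in Theorem \ref{th:selmer} fail for $G_0$.
\end{rem}

\subsection{Images which are not locally closed}

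\begin{exa}
Take $B=\Gm$, $M=\Ga$ and $x=1$. Then $\Gamma\to\Gamma/G_x$ is the torsor of \cite[\S6.6]{GMB}. By (B), $\NT(G_x)$ fails. By Proposition \ref{pr:pp} the adelic image is not locally closed. This corrects the last assertion of \emph{loc.\ cit.}
\end{exa}

\begin{exa}
Let $B=\Ga\rtimes\Gm$, and let $M$ be the space of pairs $(c,P)$, where $c$ is a scalar and $P$ is a polynomial of degree at most $p$ in a variable $T$. Let $b=(a,s)$ send $(c,P)$ to $(sc,\ s^{-1}P(a+sT))$. For $x=(1,T^p-t)$ we have
$$bx=\Bigl(s,\ s^{p-1}T^p+\frac{a^p-t}{s}\Bigr).$$
Suppose that $bx$ stays in a compact subset of $M(K_v)$. Then $s$ and $(a^p-t)/s$ are bounded, so $a$ is bounded. Since $t$ is at positive distance from $K_v^p$, the element $s^{-1}$ is bounded too. So $B(K_v)x$ is closed. By (A), every $G_x$-torsor has closed image at every place.

On the other hand, suppose $t\in O_v$. The residue field is perfect, so there is $a\in O_v$ with $a^p\equiv t$ modulo a uniformizer $s$. Then $bx$ is integral and is not in $B(O_v)x$. By (B), $\NT(G_x)$ fails, and the adelic image of $\Gamma\to\Gamma/G_x$ is not locally closed. So the reductivity hypothesis cannot be dropped in Corollary \ref{cor:HM}.
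\end{exa}

\subsection{Prescribing the bad places}

\begin{thm}
Let $Z\subset\Aa^n_K$ be a locally closed subvariety. There is a connected solvable $K$-group $G$ such that, for almost all $v$, the map $\rH^1(O_v,G)\to\rH^1(K_v,G)$ has non-trivial kernel if and only if $Z(K_v)\cap\Aa^n(O_v)\neq\emptyset$.
\end{thm}

\begin{proof}
A regular point with separable residue field is smooth. By noetherian induction, the points of $Z$ over separable extensions of $K$ therefore lie in finitely many smooth locally closed subvarieties. A finite union of subvarieties can be treated by a product of groups. So we may assume that $Z$ is given by
$$f_1=\dots=f_r=0,\qquad g\neq0,$$
where $f_j,g\in K[T_1,\dots,T_n]$ and $g$ is a multiple of an $r\times r$ minor $\Delta$ of the Jacobian matrix of the $f_j$. We consider only places at which the $f_j$ and $g/\Delta$ have integral coefficients.

Write $T=(T_1,\dots,T_n)$ and add a variable $T_0$. Let $B=\Ga^{n+1}\rtimes\Gm$ act on the polynomials of degree at most $d$, for $d$ large, the element $b=(a_0,a,s)$ acting by the substitution
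$$(T_0,T)\mapsto(a_0+s^3T_0,\ a+s^3T).$$
Let $M$ be a direct sum of copies of this representation twisted by powers of $s$. We specify the twists, and the components of a vector $x\in M(K)$, by the table
$$\begin{array}{l|ccccc}
\text{component of }x&1&T_i\ (1\le i\le n)&T_0&f_j\ (1\le j\le r)&gT_0-1\\ \hline
\text{twist}&s&1&s&s^{-3}&s^{-1}
\end{array}$$
Expanding the substitutions, we find that $bx\in M(O_v)$ if and only if
\begin{gather*}
|s|\le1,\qquad a\in\Aa^n(O_v),\qquad |sa_0|\le1,\\
|f_j(a)|\le|s|^3\ \text{ for all }j,\qquad |g(a)a_0-1|\le|s| .
\end{gather*}
If these conditions hold with $|s|=1$, then $b\in B(O_v)$. If they hold with $|s|<1$, the first component shows that $bx\notin B(O_v)x$. By (B), the kernel for $G=G_x$ is non-trivial exactly when the conditions can be met with $|s|<1$.

Suppose that they can. Then $|g(a)a_0|=1$, so $|\Delta(a)|\geq|g(a)|\geq|s|$ and $|f_j(a)|<|\Delta(a)|^2$. Hensel's lemma gives an integral common zero $a'$ of the $f_j$ with $|a'-a|\le|s|^2$. Then $|g(a')|=|g(a)|\neq0$, so $a'\in Z(K_v)$. Conversely, given $a\in Z(K_v)\cap\Aa^n(O_v)$, take $a_0=g(a)^{-1}$ and $s=\varpi g(a)$, where $\varpi$ is a uniformizer.
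\end{proof}

By Proposition \ref{pr:pp}, all torsors under this group $G$ have locally closed adelic image if and only if $Z(K_v)\cap\Aa^n(O_v)$ is empty for almost all $v$.

\section{Appendix: uniform approximation}

\begin{prop}\label{pr:unif}
Let $n$ and $d$ be positive integers. There is a power $q$ of $p$ with the following property: every system of polynomial equations over $K$, in $n$ unknowns and of degree at most $d$, which has a solution in $\Lambda_q$ has a solution in $K^s$.
\end{prop}

\begin{proof}
Such a system is equivalent to one with $\binom{n+d}{n}$ equations. Suppose that for each $q$ there is a system $E_q$ with a solution in $\Lambda_q$ and none in $K^s$. Choose a non-principal ultrafilter on the set of powers of $p$. Let $K^*\subset(K^s)^*\subset k^*$ be the corresponding ultrapowers. The $E_q$ define a system $E$ over $K^*$ with no solution in the separably closed field $(K^s)^*$.

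For each $q$, the elements $1,t,\dots,t^{q-1}$ form a basis of $K^*$ over $(K^*)^q$. So the ultrapower of $\Lambda_q$ is
$$K^*\otimes_{(K^*)^q}k^*=k^*[\eps]/(\eps^q).$$
As in \S\ref{ss:jets}, the limit $k^*[[\eps]]$ is a $K^*$-algebra whose field of fractions is separable over $K^*$.

For $q'\geq q$, the system $E_{q'}$ has a solution in $\Lambda_q$. Hence $E$ has a solution in $k^*[\eps]/(\eps^q)$ for every $q$. By Greenberg's theorem \cite{Gr}, it has a solution in $k^*[[\eps]]$, hence in a separable extension of $K^*$. It then has one in the separable closure of $K^*$, which is contained in $(K^s)^*$. This is a contradiction.
\end{proof}

\end{document}
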